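# Longitudinal spin correlations of the one-dimensional s = 1/2 anisotropic XY model in the gapless phase induced by the Dzyaloshinskii–Moriya interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the anisotropic XY chain in a transverse field with Dzyaloshinskii–Moriya interaction, the asymptotics of the ground-state dynamical correlation functions xx, xy, yx and yy is proved in the gapless phase. It holds in all space-like and time-like directions, and the amplitudes are elementary functions of the couplings. The correlations describe an elliptical spiral whose pitch and axis ratio do not depend on the field. The low-frequency law of the local longitudinal susceptibility follows.

## 1 Introduction

Lieb, Schultz and Mattis reduced the spin-1/2 XY chain to free fermions in 1961 [1]. The reduction survives when a Dzyaloshinskii–Moriya interaction along the field is added [2,3]:

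$$H=-\frac14\sum_j\Big[(1+\gamma)\sigma^x_j\sigma^x_{j+1}+(1-\gamma)\sigma^y_j\sigma^y_{j+1}+d(\sigma^x_j\sigma^y_{j+1}-\sigma^y_j\sigma^x_{j+1})\Big]-\frac h2\sum_j\sigma^z_j. \tag{1}$$

This is the Hamiltonian (30) of ref. [3], with $J^{x,y}=-(1\pm\gamma)$, $D=-d$ and transverse field $-h$. Derzhko and Moina [3] calculated its transverse dynamical susceptibility, which involves only two-fermion excitations. They expressed the static correlations as Pfaffians and singled out the longitudinal dynamical correlation functions

$$C^{\nu\nu'}(n,t)=\langle\sigma^\nu_n(t)\sigma^{\nu'}_0\rangle,\qquad \nu,\nu'=x,y,$$

as an open problem. These involve arbitrarily many fermions. In the later study [4] they were computed numerically.

For $d=0$ the ground-state asymptotics is classical [5–7], and the ground state does not change while $|d|<|\gamma|$. For $\gamma=0$ a rotation of the spins removes $d$, and the static amplitude is known [8]. The case $|d|>|\gamma|>0$ is different, because a Fermi sea of Bogolyubov quasiparticles appears.

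The closest earlier work is that of Antal, Rácz and Sasvári [9], who reported an equal-time law $Q\cos(kn)/\sqrt n$ for $\gamma=1$. As I recall, they also inferred $k$ and the form of $Q$ from limiting cases and numerical data, so for this special case only the proof is claimed here. For general $\gamma$ the oscillating decay has been seen numerically [10]. The block Fisher–Hartwig theorem of ref. [11] does not apply, since the jump matrices here have the eigenvalue $-1$. Dynamical power laws in critical models that conserve particle number have been derived by formal summation of form factors [12]. I know of no derivation of the amplitudes of model (1), or of its real-time asymptotics, in this phase.

Put

$$\delta=\sqrt{d^2-\gamma^2},\quad \rho=\sqrt{1+\delta^2},\quad \varphi=\arctan\delta,\quad \cos\alpha=\frac h\rho,\quad v=\frac\delta d\sqrt{\rho^2-h^2}. \tag{2}$$

It will be proved that for $d>|\gamma|$, $|h|<\rho$ and $|h|\ne1$ the ground-state correlations satisfy

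$$\begin{pmatrix}C^{xx}&C^{xy}\\ C^{yx}&C^{yy}\end{pmatrix}=\frac{A}{[i(vt-n)]^{1/4}[i(vt+n)]^{1/4}}\begin{pmatrix}\eta\cos\varphi n&-\sin\varphi n\\ \sin\varphi n&\eta^{-1}\cos\varphi n\end{pmatrix}+o\big((|n|+|t|)^{-1/2}\big), \tag{3}$$

$$A=\sqrt2\,\mathcal G\sqrt{\frac v\rho},\qquad \eta=\frac{d+\rho\gamma}{(1+\gamma)\delta}=\frac{\rho d+\delta^2+\gamma}{\delta(d+\rho)},\qquad \mathcal G=G(\tfrac12)^2G(\tfrac32)^2. \tag{4}$$

Here $G$ is the Barnes function and all powers are principal. The scope of the statement is as follows:

- the anisotropy $\gamma$ is any real number;
- the limit $|n|+|t|\to\infty$ is uniform in the region $\big||n|-v|t|\big|\ge c(|n|+|t|)$, for each $c>0$;
- the reflection $j\to-j$ gives the case $d<0$;
- this reflection, combined with a rotation by $\pi$ about the $x$ axis, changes the sign of $h$ and preserves (3), so $h\ge0$ is assumed below.

Section 2 passes to fermions. Section 3 shows that the dynamical asymptotics has the same amplitudes in every direction. Section 4 evaluates them at equal times. Section 5 assembles the result and treats the susceptibility, and section 6 contains the conclusions.

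## 2 Transformation of the Hamiltonian

Introduce Majorana operators by

$$\sigma^x_j=\mu_ja_j,\quad \sigma^y_j=\mu_jb_j,\quad \sigma^z_j=-ia_jb_j,\quad \mu_{j+1}=\mu_j\sigma^z_j. \tag{5}$$

On the infinite chain, $\mu=\mu_0$ is adjoined to the fermion algebra as an involution that reverses the signs of $a_j,b_j$ for $j<0$ [13]. The ground state $\Omega$ is the zero-temperature limit of the Gibbs state. It is quasi-free on the fermions and vanishes on terms containing $\mu$.

In a suitable basis of Pauli matrices the one-particle Hamiltonian is

$$\mathsf h(k)=\mathsf h_0(k)-d\sin k,\qquad \mathsf h_0=(h-\cos k)\tau_3+\gamma\sin k\,\tau_2 .$$

Let $\pm\varepsilon(k)$, with $\varepsilon\ge0$, be the eigenvalues of $\mathsf h_0$. For $\gamma\neq0$ the quasiparticle energy $E(k)=\varepsilon(k)-d\sin k$ is analytic, and

$$E(k)E(-k)=[h-\rho\cos(k-\varphi)][h-\rho\cos(k+\varphi)]. \tag{6}$$

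The Fermi sea $I=\{E<0\}=(k_L,k_R)$ is $(\alpha-\varphi,\alpha+\varphi)$ for $h<1$ and $(\varphi-\alpha,\varphi+\alpha)$ for $h>1$. Differentiating (6) gives $E'(k_R)=-E'(k_L)=v$. For $\gamma=0$ use instead the band $E=h-\rho\cos(k-\varphi)$, which has $I=(\varphi-\alpha,\varphi+\alpha)$ and the same formula for the velocities.

Denote the quasiparticle fields by $\psi^*(f),\psi(f)$. Their covariance is $P=1_I$. The Majorana covariance $\mathsf P$ is the negative spectral projection of $\mathsf h$.

**Twists.** Conjugation by $\mu$, or by $\sigma^\theta=\cos\theta\,\sigma^x_0+\sin\theta\,\sigma^y_0$, acts on the Majorana operators as $\pm S$, where $S=1-2\Theta$ and $\Theta$ projects on a half-line. Such an $S$ will be called a twist.

- For $\mu$, the half-line consists of the cells $(a_j,b_j)$ with $j\ge0$.
- For $\sigma^\theta$, it consists of the cells $(b^\theta_j,a^\theta_{j+1})$ with $j\ge0$, where $(a^\theta,b^\theta)$ is the rotated pair.
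- The reference twist $S_0=1-2\Theta_0$ reverses the *quasiparticle* operators on the sites $j\ge0$. In momentum space it is the Hilbert transform.

A half-line projection commutes with a smooth symbol up to a smoothing operator. Hence $S-S_0$ is smoothing.

Let $\mathcal H$ be the irreducible fermion representation generated by $\mu\Omega$. Each covariance $S\mathsf PS$ defines a vector $\Psi_S\in\mathcal H$, unique up to a phase. Write $\Psi_0=\Psi_{S_0}$.

**A class of vectors.** Let $\mathcal W$ be the Sobolev space $H^{1/4}$ in the momentum variable. Twists and multiplications by indicators of intervals are bounded on it. Let $\mathcal K$ be the trace-class operators from $\mathcal W^*$ to $\mathcal W$. This class contains all piecewise smooth, rapidly decaying kernels. It also contains $KFK'$ whenever $K,K'\in\mathcal K$ and $F$ is bounded on $L^2$.

Let $\mathfrak A$ be the algebra of sums $\sum c_jM_j$, where $M_j$ is a product of $m_j$ fields of unit $\mathcal W$-norm and

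$$\sum_j|c_j|R^{m_j}(m_j!)^{1/4}<\infty\quad\text{for all }R. \tag{7}$$

By Hadamard's inequality, a Wick expansion whose contractions are bounded on $\mathcal W$ can be summed over such a series term by term. Limits can be taken in the same way.

Exponentials of quadratic forms with kernel in $\mathcal K$ belong to $\mathfrak A$. Apart from its finite-dimensional eigenspace at $-1$, the orthogonal operator $SS_0=1+K$ has a logarithm $K+KFK\in\mathcal K$. Therefore $\Psi_S=X\Psi_0$, where $X\in\mathfrak A$ is a Gaussian unitary. Put $\mathcal D=\mathfrak A\Psi_0$.

**Generators.** For a smooth real function $u(k)$, the operator $e^{iu}S_0e^{-iu}S_0$ differs from 1 by a trace-class operator. Its second quantization is a cocycle, which defines commuting unitaries $\mathcal U(u)=e^{iQ(u)}$ on $\mathcal H$ implementing $e^{iu}$. The mean of $Q(u)$ in $\Psi_0$ is

$$\operatorname{tr}P(S_0uS_0-u)=\int_I\!dk\!\int_{I^c}\!dk'\,|S_0(k,k')|^2[u(k')-u(k)]=\mathrm{PV}\!\int u\,\mathcal N\,dk. \tag{8}$$

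The part $I\times I$ has cancelled by antisymmetry. The function $\mathcal N(k)$ is the mean occupation density measured from that of the Fermi sea. For $\Psi_0$,

$$\mathcal N(k)=\frac1{2\pi^2}\Big[\cot\frac{k-k_R}2-\cot\frac{k-k_L}2\Big].$$

If the covariance is changed by $D\in\mathcal K$, the mean changes by $\operatorname{tr}uD$. Thus the rule $\langle Q(u)\rangle=\mathrm{PV}\int u\mathcal N$ holds in every quasi-free vector obtained in this way.

The same cancellation, in the eigenbasis of $\mathsf h$, gives

$$(\mu\Omega,H\mu\Omega)=\tfrac12\operatorname{Tr}\mathsf P(S\mathsf hS-\mathsf h)=\int E\,\mathcal N\,dk .$$

Hence $H=Q(E)$ on $\mathcal H$, with no additive constant.

Away from the Fermi points $Q(u)$ is the ordinary normal-ordered operator. This extends $\mathcal U(u)$ to functions with jumps in $2\pi\mathbb Z$ outside $\bar I$. By irreducibility, the inverse lattice translation equals $e^{ip_0}\mathcal U(k)$ for some constant $p_0$. Consequently

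$$C^{\nu\nu'}(n,t)=e^{ip_0n}\big(\sigma^\nu_0\Omega,\ \mathcal U(nk-tE)\,\sigma^{\nu'}_0\Omega\big),\qquad \sigma_0^\nu\Omega\in\mathcal D. \tag{9}$$

## 3 Dynamics of longitudinal spin correlations

On a small interval around each Fermi point $k_F$, $F=R,L$, choose a smooth coordinate $s_F$ that vanishes at $k_F$ and is negative in the sea. Call these intervals the charts. Consider phases with $u=u_F+\lambda_Fs_F$ on the charts, where $|\lambda_F|\to\infty$, and with $e^{iu}\to0$ weakly on the rest of the circle. The first aim is the formula

$$(\Phi,\mathcal U(u)\Phi')=(-i\lambda_R)^{-1/4}(-i\lambda_L)^{-1/4}\Big[\sum_qe^{iq\cdot u}\,\overline{B_q(\Phi)}B_q(\Phi')+o(1)\Big] \tag{10}$$

for $\Phi,\Phi'\in\mathcal D$. Here $q=(q_R,q_L)\in\{\pm\frac12\}^2$, $q\cdot u=q_Ru_R+q_Lu_L$, and the $B_q$ are linear functionals.

**Comparison with chiral fermions.** Complete each chart to the whole line $s\in\mathbb R$ by adding auxiliary modes, filled for $s<0$ and empty for $s>0$. On these modes put $S_0=1$ and $u=u_F+\lambda_Fs$. They stay in their vacuum and do not affect (10).

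Let $x$ be the Fourier variable in which $e^{i\lambda s}$ is translation by $\lambda$. Then $P$ becomes the Hardy projection $\Pi$, with kernel $i/[2\pi(x-y+i0)]$. The $\mathcal W$-norm becomes $\|\langle x\rangle^{1/4}f\|_2$, where $\langle x\rangle=\sqrt{1+x^2}$.

Fix a smooth step $\chi$ rising from 0 to 1 on a compact interval, and put

$$r(x)=\exp\Big[\frac12\int\chi'(y)\ln(x-y+i0)\,dy\Big],\qquad V=\pm\, r/\bar r=\pm e^{i\pi(1-\chi)}.$$

The function $r$ is analytic in the upper half-plane, and $r=(x+i0)^{1/2}(1+O(1/x))$. Let $V$ act on both lines, and as the identity on the rest of the circle.

With the proper signs, the kernels of $V$, $V^*$ and $S_0$ on a chart have the same singularity $\pm i/[\pi(s-s')]$ and differ by smooth kernels. The kernels of $[P,S_0]$ and $[P,V^*]$ are piecewise smooth, except when both arguments approach the same Fermi point. Let $\zeta_F$ be smooth cutoffs equal to 1 near $k_F$. Then, modulo $\mathcal K$,

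$$S_0PS_0-P=S_0[P,S_0]\equiv\sum_FS_0\zeta_F[P,S_0]\zeta_F\equiv\sum_FV\zeta_F[P,V^*]\zeta_F\equiv VPV^*-P .$$

So $D=S_0PS_0-VPV^*\in\mathcal K$.

The eigenspaces $D=\pm1$ are finite-dimensional subspaces of $\mathcal W$. On their complement, the canonical form of two projections [14] gives a rotation carrying one covariance into the other. Its generator is $[D,VPV^*]+DFD\in\mathcal K$, with $\|F\|\le\pi/2$.

Let $\Psi_V$ be the vector with covariance $VPV^*$. It follows that every vector of $\mathcal D$ has the form $X\Psi_V$ with $X\in\mathfrak A$. For a fixed vector, the sums (7) stay bounded when the coordinates vary in a compact family.

**Calculation on one line.** In $\Psi_V$ one has

$$\mathrm{PV}\!\int\mathcal N\,ds=\frac1{2\pi}\int\bar V\,iV'\,dx=\frac12,\qquad \int s\,\mathcal N\,ds=\frac\pi4\int\chi'^2dx. \tag{11}$$

By rule (8), $\Psi_V$ has charge $\frac12$ on each line.

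The normalized matrix element between two non-orthogonal pure quasi-free vectors obeys Wick's theorem [15]. Its contraction is $\langle\psi^*(f)\psi(g)\rangle=(g,\mathsf Gf)$. Here $\mathsf G$ projects on the occupied space of the right vector along the empty space of the left one.

Take the left vector to be $\Psi_V$ and the right one to be its translate by $\lambda$. Write $r_\lambda=r(\cdot-\lambda)$. The function $r_\lambda/r$ and its inverse are bounded and analytic in the upper half-plane. Therefore

$$\mathsf G_\lambda=Y\Pi Y^{-1}=\Pi+K_\lambda,\qquad Y=\frac r{\bar r_\lambda},\qquad K_\lambda(x,y)=\frac i{2\pi}\,\frac{Y(x)/Y(y)-1}{x-y}. \tag{12}$$

The logarithmic derivative of the overlap of the two vectors is $i\langle Q(s)\rangle$. By (12) and Plancherel's formula,

$$\langle Q(s)\rangle=\int i\partial_xK_\lambda\big|_{y=x}dx=\frac14\int_0^\infty|\widehat{\chi'}(s)|^2e^{i\lambda s}ds ,$$

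and at $\lambda=0$ this agrees with the normalization (11). The overlap is thus the usual free-boson expression [16]:

$$\exp\Big[\frac14\int_0^\infty|\widehat{\chi'}(s)|^2(e^{i\lambda s}-1)\frac{ds}s\Big]\sim c\,(-i\lambda)^{-1/4},\qquad c>0. \tag{13}$$

Put $w(x)=\min(\langle x\rangle,\langle x-\lambda\rangle)$. Then, uniformly in $\lambda$,

$$|K_\lambda(x,y)|\le C\,[w(x)w(y)]^{-1/2}. \tag{14}$$

For $|x-y|\le w(y)/2$ this follows from $|Y'/Y|\le C/w$. Otherwise $|x-y|\ge w(x)/3$, and it follows from

$$|Y(x)/Y(y)|^2\le C\big(1+|x-y|/w(x)\big)\big(1+|x-y|/w(y)\big).$$

Moreover,

$$\int_{|x|>R}|f|\,w^{-1/2}dx\le C(R^{-1/4}+|\lambda|^{-1/5})\|f\|_{\mathcal W}.$$

Pointwise limits of (12) therefore give limits of the contractions, uniformly on the unit ball of $\mathcal W$. Near $x=0$ the operator $\mathsf G_\lambda$ tends to $r\Pi r^{-1}$. Near $x=\lambda$ it tends to the adjoint operator $\bar r^{-1}\Pi\bar r$. Between the two regions the contribution of $\Pi$ vanishes in the limit, while for either sign of $\lambda$

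$$K_\lambda(\lambda+x,y)\to\frac1{2\pi\,\bar r(x)\,r(y)},\qquad K_\lambda(x,\lambda+y)\to0. \tag{15}$$

Now expand $(X\Psi_V,\mathcal U(u)X'\Psi_V)$ by Wick's theorem. On the rest of the circle, the contractions between $X^*$ and the transformed $X'$ tend to zero, since $e^{iu}\to0$ weakly and $\mathcal W$ embeds compactly in $L^2$ there. On each line they reduce, by (15), to the single term

$$e^{-iu_F}\,\overline{\xi(g)}\,\xi(f),\qquad \xi(f)=(2\pi)^{-1/2}\int f/r\,dx .$$

A block of rank one is used at most once in a Pfaffian. If it is not used, the phase at $F$ is $e^{iu_F/2}$; if it is used, the phase is $e^{-iu_F/2}$.

Together with (13), this proves (10), uniformly over compact families of coordinates. Up to a positive factor, $B_q(X'\Psi_V)$ is the Wick expansion of $X'$ with the contraction $\bar r^{-1}\Pi\bar r$. In it, for each $F$ with $q_F=-\frac12$, one field $\psi(g)$ is replaced by $\overline{\xi(g)}$.

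Take for $\Phi$ the vector $\Psi_V$ with at most one particle removed from each line. Then (10) expresses each $B_q$ as a limit of normalized matrix elements with a quasi-free vector. In particular $B_q$ is well defined on vectors. It has three further properties.

(a) $B_q$ is $\mathcal W$-continuous in each field. It vanishes on $\psi^*(f)\mathcal D$ for $f$ supported in the empty band, and on $\psi(f)\mathcal D$ for $f$ supported in the sea. This follows from the analyticity of $r$. The same holds for the auxiliary modes, so $B_q$ does not vanish identically on the physical vectors.

(b) $B_q(\mathcal U(g)\Phi)=e^{iq\cdot g}B_q(\Phi)$ if $g$ is constant on each chart. To see this, replace $u$ by $u+g$ in (10).

(c) If $q_F=\frac12$, then $B_q(\psi(g)\Phi)$ is $L^2$-bounded in $g$ supported near $k_F$. Indeed, $\bar r^{-1}\Pi\bar r$ is bounded on $\mathcal W$, because $\langle x\rangle^{-1/2}$ is an $A_2$ weight.

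**Independence of the direction.** The coordinates $s_F$ depend on the ratio $n/t$, and so far the $B_q$ may depend on it too.

First, the functionals with property (a) form a space of dimension at most four. The vector $\Psi_0$ is annihilated by $\psi(S_0f)$ for $f$ in the empty band, and by $\psi^*(S_0f)$ for $f$ in the sea. Suppose a functional vanishes on all monomials of degree less than $m$ applied to $\Psi_0$. On monomials of degree $m$ it is then antisymmetric. In each variable it is given by a distribution $\phi\in\mathcal W^*$ such that $\phi$ vanishes on one of the two open arcs and $S_0\phi$ vanishes on the other.

The Cauchy transform of $\phi$, as a function of $z$, continues analytically across the first arc and changes sign across the second. Its product with $[(z-e^{ik_L})(z-e^{ik_R})]^{1/2}$ is single-valued and bounded at infinity. The transform is $O(|1-|z||^{-3/4})$, so the two remaining singularities of the product are removable. Hence the product is constant.

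Thus $\phi$ is a multiple of one fixed function, which has inverse square-root singularities at both Fermi points. By antisymmetry, a monomial with two $\psi$'s or two $\psi^*$'s gives zero. Induction on $m$ leaves at most four free values, as claimed.

By (b), each $B_q$ is now determined by $q$ up to a factor. Let $\mathfrak B^s_q=\overline{B_q}\otimes B_q$ be the form obtained with coordinates $s=(s_R,s_L)$. It depends only on the germs of the coordinates, since the left side of (10) can be evaluated with a smaller chart. For a pair $g=(g_R,g_L)$ of germs of increasing diffeomorphisms,

$$\mathfrak B_q^{g\circ s}=c(g,s)\,\mathfrak B_q^s,\qquad c(g,s)>0 .$$

A diffeomorphism of the circle that fixes the Fermi points preserves $P$, $\mathcal W$ and the rule (8). It changes $S_0$ by a smoothing operator. It therefore transports the whole construction, and $c(g,s)=c(g)$ is independent of $s$. So $c$ is a homomorphism into the positive reals.

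For linear germs, rescaling $\lambda_F$ in (10) gives $c(g)=(g_R'(0)g_L'(0))^{-1/4}$. By Sternberg's theorem [17], a smooth increasing germ with derivative different from 1 is smoothly conjugate to its linear part. Every germ is a product of two such germs. The same formula for $c(g)$ therefore holds in general.

Consequently (10) holds with *one fixed set* of functionals $B_q$, provided that

$$\lambda_R=u'(k_R),\qquad \lambda_L=-u'(k_L). \tag{16}$$

Comparing $u=nk$ with $u=nk+g$ now extends (b) to every smooth $g$.

## 4 Static spin correlation functions

**The reference twist.** Up to a phase $e^{i\,\mathrm{const}\cdot n}$, the matrix element $(\Psi_0,\mathcal U(nk)\Psi_0)$ is the Toeplitz determinant of order $n$ with symbol $1-2\cdot1_I$. By the theorem of Deift, Its and Krasovsky [18], this determinant equals

$$2\mathcal G\,\big(2n\sin\tfrac{|I|}2\big)^{-1/2}\cos\tfrac{n|I|}2+o(n^{-1/2}).$$

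By (8), $\Psi_0$ has total charge zero. So only the neutral sectors $q=\pm(\frac12,-\frac12)$ contribute, and for both of them

$$|B_q(\Psi_0)|^2=\mathcal G\,\big(2\sin\tfrac{|I|}2\big)^{-1/2}. \tag{17}$$

By (b) with $g=\pi$, a vector $X\Psi_0$ contributes only to the neutral sectors if $X$ is even. It contributes only to $q=\pm(\frac12,\frac12)$ if $X$ is odd.

**Reduction to a determinant.** Let $\gamma\ne0$ and $\mathsf e=\mathsf h_0/\varepsilon$. For a function $\ell(k)$ with even and odd parts $\ell_e,\ell_o$, define

$$L=\ell_e+\ell_o\mathsf e,\qquad \mathsf f=\mathsf e\,e^L=1-2\mathsf n,\qquad \mathsf A_S=1-\Theta+\Theta\mathsf f=1-\mathsf n+S\mathsf n .$$

In the band basis $\mathsf f=\operatorname{diag}(e^{\ell(k)},-e^{\ell(-k)})$. Let $\mathsf f=\mathsf f_{0-}\mathsf f_{0+}$ be its Wiener–Hopf factorization in that basis. Then

$$\Delta(\ell)=\det(\mathsf A_S\mathsf A_{S_0}^{-1})=\det\big(1+(S-S_0)Z\big),\qquad Z=\mathsf n\mathsf A_{S_0}^{-1}=\mathsf n+2\mathsf n\,\mathsf f_{0+}^{-1}\Theta_0\mathsf f_{0-}^{-1}\,\mathsf n. \tag{18}$$

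For $\ell=2\pi i\beta\,1_I$, the two factors behave as $|k-k_F|^{\pm\beta}$ and blow up at different Fermi points. Hence $Z$, as a form on smooth functions, is analytic for $|\operatorname{Re}\beta|<1$. So is $\Delta$. At $\beta=\pm\frac12$ one has $\mathsf n=\mathsf P$.

Let $\Psi_S=X\Psi_0$ with $X$ even, and let $q$ be neutral. The functional $B_q(\,\cdot\,\Psi_0)/B_q(\Psi_0)$ is a limit of normalized matrix elements between quasi-free vectors. Let $\mathsf G$ be its Majorana two-point function. The overlap formula for Gaussian operators [15] passes to the limit and gives

$$|B_q(\Psi_S)/B_q(\Psi_0)|^2=|\det(1+(SS_0-1)\mathsf G)| .$$

On the upper band, $\phi=\mathsf Gf$ belongs to $\mathcal W^*$. It equals $f$ on the sea, and $S_0\phi$ vanishes on the empty arc. By (c), $\phi$ is square integrable near the point with $q_F=\frac12$. These conditions determine $\phi$, because the homogeneous solution found in section 3 is not square integrable there.

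Choose $\beta=\pm\frac12$ so that $\mathsf f_{0+}^{-1}$ vanishes at that point. Then $S_0Zf$ meets all the conditions; the two equations follow by analytic continuation of $\mathsf A_{S_0}\mathsf A_{S_0}^{-1}=1$. The lower band follows from the relation $\mathsf G^T=1-\mathsf G$, which $S_0Z$ also satisfies. So $\mathsf G=S_0Z$, and

$$|B_q(\Psi_S)/B_q(\Psi_0)|^2=|\Delta(\pm i\pi1_I)|. \tag{19}$$

**Evaluation of the determinant.** Suppose the twist satisfies two conditions:

- in the cells that define $\Theta$, the matrix $\mathsf h_0$ is a trigonometric polynomial of degree one;
- in the quasiparticle vacuum (the ground state at $d=0$), the correlation function of the twist operator tends in modulus to $m^2>0$.

The vacuum is invariant under $S_0$ and is clustering. Hence $m^2=|\langle X\rangle_{\rm vac}|^2=|\Delta(0)|$. It follows that $X$ is even and that the Toeplitz operator of $\mathsf e$ is invertible. So there is a canonical factorization $\mathsf e=\mathsf e_-\mathsf e_+$.

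Let $\ell$ be smooth. The function $c=\ell_o/\varepsilon$ is odd, so its mean vanishes. Let the subscripts $\pm$ denote the parts analytic inside and outside the unit circle. By the first condition, $L_\pm=(\ell_e)_\pm+c_\pm\mathsf h_0$ are analytic in the corresponding domains. They commute with $\mathsf e$. This gives a factorization of Khrapkov type [19]:

$$\mathsf f=\mathsf f_-\mathsf f_+,\qquad \mathsf f_-=e^{L_-}\mathsf e_-,\qquad \mathsf f_+=\mathsf e_+e^{L_+}.$$

Vary $\ell$, as in Widom's method [20], and use $\mathsf A_S^{-1}\Theta=\mathsf f_+^{-1}\Theta\mathsf f_-^{-1}$. Evaluating the trace on the diagonal of the kernel gives

$$\frac{\dot\Delta}\Delta=\operatorname{Tr}[(\Theta-\Theta_0)\dot L]+\frac1{2\pi i}\oint\operatorname{tr}\big[\mathsf f_+^{-1}\mathsf f_+'\dot L\big]dk-\frac1{2\pi i}\oint\operatorname{tr}\big[\mathsf f_{0+}^{-1}\mathsf f_{0+}'\dot L\big]dk ,$$

with each integrand taken in its own basis.

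Since $\dot L$ commutes with $L_+$ and $\operatorname{tr}\mathsf e'\mathsf e=0$, the first integrand is

$$\operatorname{tr}[\mathsf e_+^{-1}\mathsf e_+'\dot L]+2(\ell_e)_+'\dot\ell_e+2(\varepsilon c_+)'\dot\ell_o .$$

The second is $2(\ell_e)_+'\dot\ell_e+2(\ell_o)_+'\dot\ell_o$. Integrate along the ray from $0$ to $\ell$, and express $c_+$ and $(\ell_o)_+$ through the cotangent kernel. The result is

$$\ln\frac{\Delta(\ell)}{\Delta(0)}=\oint g_1\ell\,dk+\frac1{4\pi}\oint\mathcal R'\ell\,dk,\qquad \mathcal R(k)=\frac1{2\pi}\oint\Big(\frac{\varepsilon(k)}{\varepsilon(k')}-1\Big)\frac{\ell(k')\sin k'\,dk'}{\cos k'-\cos k}. \tag{20}$$

Here $g_1$ is a smooth function independent of $\ell$. It is real, because for real $\ell$ both $Z$ and $S-S_0$ are Hermitian and $\Delta$ is real.

The kernel in (20) is smooth. For small $\|\ell\|_\infty$, both sides are continuous under bounded pointwise convergence. Thus (20) holds for $\ell=2\pi i\beta1_I$ with small $\beta$. By analyticity its exponentiated form holds at $\beta=\pm\frac12$, where the linear term is only a phase.

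Write $y=\cos k$ and

$$\Xi(y,y')=(h-y)(h-y')+\gamma^2(1-yy'),$$

so that $\varepsilon^2=\Xi(y,y)$. A primitive in $y'$ of $(\varepsilon(y)/\varepsilon(y')-1)/(y'-y)$ is $-\ln[\Xi(y,y')+\varepsilon(y)\varepsilon(y')]$. The quadratic term in (20) is therefore

$$\beta^2\ln\frac{\Xi_{LR}+\varepsilon_L\varepsilon_R}{2\varepsilon_L\varepsilon_R},$$

where the subscripts denote values at the Fermi points. Combining this with (17) and (19), one obtains for both neutral sectors

$$|B_q(\Psi_S)|^2=\frac{m^2\,\mathcal G}{(2\sin\frac{|I|}2)^{1/2}}\Big(\frac{\Xi_{LR}+\varepsilon_L\varepsilon_R}{2\varepsilon_L\varepsilon_R}\Big)^{1/4}. \tag{21}$$

With $M=h^2+\gamma^2-1$, the Fermi points of section 2 give

$$\rho^2\,\Xi_{LR}=\gamma^2(\rho^2-h^2)+\delta^2M,\qquad \rho^2\varepsilon_L\varepsilon_R=d^2|1-h^2|=\big|\gamma^2(\rho^2-h^2)-\delta^2M\big|. \tag{22}$$

**Dependence on the anisotropy.** Fix $\delta$ and $h$, and let $\gamma$ run over the real line with $d=\sqrt{\delta^2+\gamma^2}$. On the arcs where $|h-\cos k|<\delta|\sin k|$, the projection $\mathsf P(k)$ is $0$ or $1$, independently of $\gamma$. On the complementary closed set $h-\cos k\neq0$, because $h\ne1$.

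Choose an even cutoff $\zeta$ equal to 1 on this set and vanishing near the zeros of $h-\cos k$. The Bogolyubov rotation about $\tau_1$ through the angle

$$\zeta(k)\arctan\frac{\gamma\sin k}{h-\cos k}$$

carries the ground state at $\gamma=0$ into the ground state at $\gamma$. It commutes with translations. It multiplies $\mu$ by a Dyson series of quadratic forms with smoothing kernels. This series is even, converges in the sense of (7), and is analytic in $\gamma$.

At $\gamma=0$, rotating spin $j$ by the angle $\varphi j$ gives the XX chain. Its correlation function is asymptotic to a positive multiple of $|n|^{-1/2}$ [8]. The two sectors that contribute at $\gamma=0$ therefore carry the wave numbers $\pm\varphi$. Applying (10) at $\gamma=0$ to the rotated spin operators gives, for every $\gamma$,

$$C^{\nu\nu'}(n,0)=|n|^{-1/2}\Big[\sum_\pm\bar a^\nu_\pm a^{\nu'}_\pm e^{\pm i\varphi n}+o(1)\Big],$$

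with $a^\nu_\pm$ real-analytic in $\gamma$.

For $n\neq0$ these correlations are real, so $a_-=\bar a_+$ up to a common phase. The Hamiltonian is invariant under reflection combined with complex conjugation. This gives $C^{xy}(n,0)=-C^{yx}(n,0)$, so $\bar a^x_+a^y_+$ is imaginary. Hence

$$C(n,0)=|n|^{-1/2}\left[\begin{pmatrix}A_x\cos\varphi n&-A_{xy}\sin\varphi n\\ A_{xy}\sin\varphi n&A_y\cos\varphi n\end{pmatrix}+o(1)\right],\qquad A_{xy}^2=A_xA_y. \tag{23}$$

Here $A_\nu=2|a^\nu_+|^2$. All three amplitudes are real-analytic in $\gamma$, and $A_{xy}>0$ at $\gamma=0$.

It suffices to find them for $\gamma>1$. In that range define $\kappa\in(0,\pi/4)$ by $\cos2\kappa=1/\gamma$.

**Fields $h<1$.** After a rotation of the spins by $\kappa$, the coupling of the two components perpendicular to $\sigma^\kappa$ is $1-\gamma\cos2\kappa=0$. This is the only term of $\mathsf h_0$ that links cells $(b^\kappa_j,a^\kappa_{j+1})$ at distance two. So the twist of $\sigma^\kappa$ satisfies the first condition for (21).

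In the vacuum, Szegő's theorem gives the limit $2\sqrt\gamma\,(1-h^2)^{1/4}/(1+\gamma)$ for the xx correlation function. The yy function tends to zero and the mixed ones vanish [5]. Thus $m^2=(1-h^2)^{1/4}/\sqrt\gamma$. With $|I|=2\varphi$, formulae (21) and (22) give

$$A_x\cos^2\kappa+A_y\sin^2\kappa=A\rho/\delta, \tag{24}$$

where $A$ is the constant in (4). In this range the spin operators belong to the neutral sectors.

**Fields $h>1$.** Now (21) applies to $\mu$. Its vacuum correlation function is the Toeplitz determinant with symbol $(h-\cos k+i\gamma\sin k)/\varepsilon$. Szegő's theorem gives $m^2=[(h^2-1)/M]^{1/4}$. With $|I|=2\alpha$, one finds

$$|B_q(\mu\Omega)|^2=\mathcal G\,(\delta/d)^{1/2}(2\sin\alpha)^{-1/2}.$$

Put $M_n=\langle\mu_n\mu_0\rangle$. Apply the Pfaffian identity for the four operators $a_0,b_0,a_n,b_n$ in the presence of the string $\sigma^z_1\cdots\sigma^z_{n-1}$. It reads

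$$\det C(n,0)=M_n^2-M_{n-1}M_{n+1}.$$

By (10), the right side has modulus $4|B_q(\mu\Omega)|^4\sin^2\alpha/n+o(1/n)$. Comparison with (23) gives

$$A_xA_y=A^2. \tag{25}$$

In this range the spin operators belong to the sectors $\pm(\frac12,\frac12)$, since $\mu$ is even.

**The ratio of the amplitudes.** The XY Hamiltonian commutes with the transfer matrix of the planar Ising model [21]. Iorgov used this fact to relate the form factors of $\sigma^x$ and $\sigma^y$ [22]. For $\gamma>1$ the transfer matrix becomes unitary.

Choose $\vartheta\in(0,\pi/2]$ with $\cot\vartheta=h/\sqrt{\gamma^2-1}$. Direct multiplication gives

$$e^{i\kappa\tau_3}\,e^{i\vartheta(\tau_2\sin k-\tau_3\cos k)}\,e^{i\kappa\tau_3}=e^{i\Gamma(k)\mathsf e},$$

$$\sin\Gamma=\frac{\sin\vartheta}\gamma\,\varepsilon,\qquad \cos\Gamma=\frac{\sin\vartheta}\gamma\Big(\frac h{\sqrt{\gamma^2-1}}+\sqrt{\gamma^2-1}\,\cos k\Big). \tag{26}$$

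The outer factors rotate all spins by $\kappa$. The middle one is generated by $\sum\sigma^x_j\sigma^x_{j+1}$ and fixes $\sigma^x_0$. Hence $\mathcal U(\Gamma)$ carries one of the vectors $\sigma^{\pm\kappa}\Omega$ into the other, up to a phase.

Put

$$z=\frac{a^x_+\cos\kappa+a^y_+\sin\kappa}{a^x_+\cos\kappa-a^y_+\sin\kappa}.$$

By (23)–(25) the denominator is nonzero and $|z|=1$. The corresponding ratio in the other sector is $\bar z$. Apply property (b) in both sectors and divide. The unknown phase cancels, and

$$(\operatorname{Re}z)^2=\cos^2\frac{\Gamma_R\mp\Gamma_L}2 ,$$

with the upper sign for $h<1$ and the lower sign for $h>1$.

From (26), $\sin^2\vartheta=(\gamma^2-1)/M$ and (22),

$$1-\cos(\Gamma_R\mp\Gamma_L)=\frac{\sin^2\vartheta}{\gamma^2}\,(\Xi_{LR}\mp\varepsilon_L\varepsilon_R)=\frac{2\delta^2(\gamma^2-1)}{\rho^2\gamma^2}.$$

Thus in both ranges of the field

$$\operatorname{Re}z=\frac{A_x\cos^2\kappa-A_y\sin^2\kappa}{A_x\cos^2\kappa+A_y\sin^2\kappa}=\pm\frac d{\rho\gamma}. \tag{27}$$

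By continuity the sign is the same for all $\gamma>1$. As $\gamma\to1$ one has $\kappa\to0$, while $A_x$ has a positive limit by (24) or (25). So the sign is plus.

Using $\rho^2\gamma^2-d^2=\delta^2(\gamma^2-1)$, formula (27) becomes $A_x/A_y=\eta^2$. Since $\eta\cos^2\kappa+\eta^{-1}\sin^2\kappa=\rho/\delta$, either (24) or (25) then yields

$$A_x=A\eta,\qquad A_y=A/\eta,\qquad A_{xy}=A. \tag{28}$$

The first two equalities extend from $\gamma>1$ to all real $\gamma$ by analyticity; the second expression in (4) shows that $\eta$ is positive and analytic. The third follows because $A_{xy}^2=A^2$ never vanishes and $A_{xy}>0$ at $\gamma=0$.

## 5 Longitudinal dynamical correlation functions and susceptibility

Return to (9) with $u=nk-tE(k)$. Formula (16) gives $\lambda_R=n-vt$ and $\lambda_L=-(n+vt)$.

In the region $\big||n|-v|t|\big|\ge c(|n|+|t|)$, the coordinates $s_F=(u-u_F)/\lambda_F$ form a compact family on sufficiently small charts. Every limit of $u/(|n|+|t|)$ is a nonconstant analytic function, so it has finitely many stationary points. Hence $e^{iu}\to0$ weakly, and (10) applies uniformly.

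Since $E(k_F)=0$, one has $u_F=nk_F$. The sum over $q$ in (10), multiplied by $e^{ip_0n}$, is therefore a trigonometric polynomial in $n$ that does not depend on $t$. At $t=0$ it is identified by (23) and (28). This proves (3) and (4), which are the main result of the paper.

In particular, for $n=0$,

$$C^{xx}(0,t)\sim\frac{\sqrt2\,\mathcal G\,\eta}{(i\rho t)^{1/2}},\qquad |t|\to\infty. \tag{29}$$

The function $C^{xx}(0,t)$ is the Fourier transform of a positive measure $\mathcal S$ on $\omega\ge0$. The Poisson integral of (29) gives

$$\int e^{-\omega\tau}\mathcal S(d\omega)\sim\sqrt2\,\mathcal G\eta\,(\rho\tau)^{-1/2},\qquad \tau\to+\infty .$$

For the local susceptibility of $s^x=\sigma^x/2$ one has $|\operatorname{Im}\chi_{xx}|\,d\omega=\frac\pi4\mathcal S(d\omega)$ at $\omega>0$. Karamata's Tauberian theorem then gives

$$\int_0^\omega|\operatorname{Im}\chi_{xx}(\omega')|\,d\omega'\sim\mathcal G\,\eta\sqrt{\frac{\pi\omega}{2\rho}},\qquad \omega\to0^+. \tag{30}$$

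For $\chi_{yy}$, replace $\eta$ by $\eta^{-1}$. The coefficients in (29) and (30) do not depend on the field.

## 6 Conclusions

Ref. [3] obtained the transverse dynamics of model (1) and left the longitudinal dynamics open. Formulae (3) and (4) give the leading asymptotics of the whole longitudinal correlation matrix in the gapless ground state, for arbitrary anisotropy.

The spiral structure discussed in refs. [2,3] has wave number $\varphi=\arctan\sqrt{d^2-\gamma^2}$. It is elliptical with axis ratio $\eta$, and its correlations decay with exponent $1/2$. The field enters the leading term only through the velocity $v$. The same formula holds on both sides of $|h|=1$, although the vacuum beneath the Fermi sea is ordered on one side and disordered on the other.

Two special cases can be compared with earlier work.

- For $\gamma=0$ one has $\eta=1$ and $A=\sqrt2\,\mathcal G\,(1-h^2/\rho^2)^{1/4}$. This is the known amplitude of the XX chain [8]. Only its positivity was used above, so the agreement is an independent check.
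- For $\gamma=1$ and $t=0$ one obtains the law of ref. [9], with $k=\arccos(1/d)$ and $Q=\sqrt2\,\mathcal G\,[(d^2-h^2)/(d^2-1)]^{1/4}$.

The proof does not cover the lines $|h|=1$, where two zeros of (6) merge. It also does not cover the light cone $|n|=v|t|$, the subleading terms, or nonzero temperature.

## References

1. E. Lieb, T. Schultz, D. Mattis, Ann. Phys. **16**, 407 (1961).
2. V. M. Kontorovich, V. M. Tsukernik, Zh. Eksp. Teor. Fiz. **52**, 1446 (1967).
3. O. Derzhko, A. Moina, preprint ICMP-93-22E, arXiv:cond-mat/9402098.
4. O. Derzhko, T. Verkholyak, T. Krokhmalskii, H. Büttner, Phys. Rev. B **73**, 214407 (2006); arXiv:0712.3361.
5. E. Barouch, B. M. McCoy, Phys. Rev. A **3**, 786 (1971).
6. B. M. McCoy, E. Barouch, D. B. Abraham, Phys. Rev. A **4**, 2331 (1971).
7. H. G. Vaidya, C. A. Tracy, Physica A **92**, 1 (1978).
8. A. A. Ovchinnikov, arXiv:math-ph/0509026.
9. T. Antal, Z. Rácz, L. Sasvári, Phys. Rev. Lett. **78**, 167 (1997); arXiv:cond-mat/9612047.
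10. T.-C. Yi, W.-L. You, N. Wu, A. M. Oleś, arXiv:1907.05303.
11. E. Basor, T. Ehrhardt, J. A. Virtanen, arXiv:2307.00825.
12. N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, V. Terras, J. Stat. Mech. (2012) P09001.
13. H. Araki, Publ. RIMS Kyoto **20**, 277 (1984).
14. P. R. Halmos, Trans. Amer. Math. Soc. **144**, 381 (1969).
15. R. Balian, E. Brézin, Nuovo Cimento B **64**, 37 (1969).
16. D. C. Mattis, E. H. Lieb, J. Math. Phys. **6**, 304 (1965).
17. S. Sternberg, Duke Math. J. **24**, 97 (1957).
18. P. Deift, A. Its, I. Krasovsky, Ann. of Math. **174**, 1243 (2011).
19. A. A. Khrapkov, J. Appl. Math. Mech. **35**, 625 (1971).
20. H. Widom, Adv. Math. **13**, 284 (1974).
21. M. Suzuki, Phys. Lett. A **34**, 94 (1971).
22. N. Iorgov, J. Phys. A **44**, 335005 (2011); arXiv:0912.4466.
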